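# Invariant matrices with permuted entries: spectral edges, strong freeness, and matrix chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_N$ be a Hermitian unitarily invariant random matrix. We determine the asymptotic moments and extreme eigenvalues of linear pencils in copies of $A_N$ whose entries are rearranged by arbitrary symmetric permutations. This is a case of an intrinsic freeness theorem for linear images of invariant ensembles, in which the edge is given by a variational formula of Lehner type. We show that a permuted Haar unitary is asymptotically circular exactly when the permutation preserves $o(N^4)$ rectangles, and that the convergence is then strong. For such permutations we obtain a necessary and sufficient condition for asymptotic freeness. The method also locates the spectral edge, with the exact constant, of any Gaussian matrix chaos whose covariance flattenings are small.

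## 1. Introduction

A random matrix can be asymptotically free from a rearrangement of itself. Mingo and Popa found this for a unitarily invariant matrix and its transpose [MP16], which raised the question of what a general permutation of the entries does. Sufficient conditions for a free semicircular or circular limit are known for the GUE [Pop18], Wigner matrices [Au21] and Haar unitaries [MPS20]. Partial transposes of invariant ensembles are treated in [MP23]. All of these results concern traces. Extreme eigenvalues, which matter in applications to entanglement, have been located in special cases, such as partial transposes of Wishart matrices [Aub12, FŚ13] and modifications of a bounded number of blocks [CM14, Nec18].

For linear functions of independent variables, sharp norm estimates come from the theory of intrinsic freeness [BBvH23, BCSvH24, BvH24]. Invariant ensembles are in general not of this form. Even for polynomials in Gaussian variables, the general theory [BLNvH24] gives the norm only up to a constant factor. In this article, we obtain sharp results in both settings and apply them to entry permutations.

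### 1.1. Statement of results

We usually suppress the index $N$. We write $E_{ij}$ for the matrix units, $\operatorname{tr}$ for the normalized trace, $\|x\|_2=\operatorname{tr}(x^*x)^{1/2}$, and $\|\cdot\|_{HS}$ for the unnormalized Hilbert–Schmidt norm.

For a permutation $\sigma$ of $[N]^2$, put $\Phi_\sigma(x)=x^\sigma$, where $x^\sigma(i,j)=x(\sigma(i,j))$. Let $\intercal$ be the transpose and $\sigma^\dagger=\intercal\circ\sigma\circ\intercal$. We call $\sigma$ *symmetric* if $\sigma^\dagger=\sigma$. For a linear map $\Phi$, put $\Phi^\dagger(x)=\Phi(x^*)^*$, so that $\Phi_\sigma^\dagger=\Phi_{\sigma^\dagger}$.

**Definition 1.1 (Invariant ensemble).** Let $\mu\ne\delta_0$ be a centered, compactly supported probability measure on $\mathbb R$. Measures *converge with their edges* to $\mu$ if they converge weakly and the minima and maxima of their supports converge to those of $\mu$. An *invariant ensemble with law $\mu$* is a matrix $A=UDU^*$, where $U$ is Haar unitary and $D$ is a deterministic traceless real diagonal matrix whose spectral distribution converges with its edges to $\mu$.

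Random eigenvalues can be handled by conditioning. The law enters through the function $r_\mu(t)=\rho_\mu(t)/t^2$, where
$$1+\rho_\mu(t)=\inf\Big\{z>\max_{x\in\operatorname{supp}\mu}tx:\ \int\frac{d\mu(x)}{z-tx}\le1\Big\}.\tag{1}$$
Equivalently, $1+\rho_\mu(t)$ is the top of the spectrum of $tx+|1\rangle\langle1|$ on $L^2(\mu)$. Near zero, $r_\mu(t)=\sum_{n\ge2}\kappa_n(\mu)t^{n-2}$, where the $\kappa_n$ are the free cumulants. Thus $r_\mu$ is continuous and nonnegative on $\mathbb R$, and $tr_\mu(t)$ is the $R$-transform, extended to the line as for spherical integrals [GM05].

**Definition 1.2 (Admissible map).** For a linear map $\Phi:M_N\to M_d$, let
$$V_\Phi=\frac1{\sqrt N}\sum_{i,j}\Phi(E_{ij})\otimes e_i\otimes e_j:\ \mathbb C^d\to\mathbb C^d\otimes\mathbb C^N\otimes\mathbb C^N,$$
$$c_\Phi=\frac1N\sum_{i,j}\Phi(E_{ij})\otimes E_{ij},\qquad c'_\Phi=\frac1N\sum_{i,j}\Phi(E_{ij})\otimes E_{ji},\qquad T_\Phi=(c_\Phi)_{01}+(c'_\Phi)_{02}.$$
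The three tensor factors are numbered $0,1,2$, and matrices in $M_d$ act on factor $0$. Set
$$\mathsf s(\Phi)=\max(\|V_\Phi\|,\|V_{\Phi^\dagger}\|),\qquad \mathsf v(\Phi)=N^{-1/2}\|\Phi\|_{HS\to HS}.$$
We call $\Phi$ *admissible* if $d=N^{O(1)}$, $\mathsf s(\Phi)=O(1)$, and $\mathsf v(\Phi)(\log N)^k\to0$ for every $k$.

For $\Phi=\Phi^\dagger$, these are the parameters that [BBvH23] attaches to the image of a GUE matrix. Every entry permutation has $\mathsf s=1$ and $\mathsf v=N^{-1/2}$. Hence every finite sum $\Phi(x)=\sum_i b_i\otimes x^{\sigma_i}$, with bounded coefficients of dimension at most $N^{1-\varepsilon}$, is admissible.

A first guess for the limit of $\Phi(A)$ is to replace $A$ by a variable free from $M_N$. That model sees only the Choi matrix $c_\Phi$, and it wrongly predicts a semicircle law for $A^\intercal$. The second term of $T_\Phi$ is the only correction needed.

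**Theorem 1.3.** *Let $A$ be an invariant ensemble with law $\mu$, let $\Phi=\Phi^\dagger$ be admissible, and let $B\in M_d$ be deterministic, self-adjoint and bounded. Put $X=B+\Phi(A)$, $V=V_\Phi$ and $T=T_\Phi$.*

*(i) For every $n$, the matrix $\mathbb E X^n$ agrees, up to $o(1)$ in norm, with the $n$th moment of the $M_d$-valued distribution with free cumulants*
$$\kappa_1=B,\qquad \kappa_k(Y_1,\dots,Y_{k-1})=\kappa_k(\mu)\,V^*Y_1TY_2\cdots TY_{k-1}V\quad(k\ge2).$$

*(ii) For positive definite $Y\in M_d$ and $\varepsilon>0$, let*
$$R(Y)=V^*Y^{1/2}\,r_\mu\big(Y^{1/2}TY^{1/2}\big)\,Y^{1/2}V,\qquad \Lambda_\varepsilon=\inf_{0<Y\le1/\varepsilon}\lambda_{\max}\big(B+Y^{-1}+R(Y)\big).$$
*Then, for every fixed $\varepsilon>0$, almost surely*
$$\Lambda_\varepsilon-\varepsilon-o(1)\le\lambda_{\max}(X)\le\Lambda_\varepsilon+o(1).$$

For the semicircle law, $r_\mu\equiv1$ and we recover Lehner's formula [Leh99]. In general, the higher cumulants of $\mu$ are felt only through $T$. For a permutation, the size of $T$ has a geometric meaning.

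**Definition 1.4.** Let $\operatorname{rect}(\sigma)$ be the number of $(x,x',y,y')\in[N]^4$ for which there exist $i,i',j,j'$ with
$$\sigma(x,y)=(i,j),\quad\sigma(x,y')=(i,j'),\quad\sigma(x',y)=(i',j),\quad\sigma(x',y')=(i',j').$$
Put $\operatorname{Rect}(\sigma)=\operatorname{rect}(\sigma)+\operatorname{rect}(\intercal\circ\sigma)$. We say that $\sigma$ *breaks rectangles* if $\operatorname{Rect}(\sigma)=o(N^4)$. The *overlap* of two permutations is the $N\times N$ matrix
$$K(\sigma,\tau)(y,y')=\tfrac1N\#\{x:\sigma(x,y)=\tau(x,y')\}.$$

**Theorem 1.5.** *Suppose either that $A$ is a Haar unitary, or that $A$ is an invariant ensemble of variance one and all permutations below are symmetric.*

*(a) If $\sigma$ breaks rectangles, then $A^\sigma$ converges strongly to a standard circular (resp. semicircular) element. Conversely, if $A^\sigma$ has this limit in distribution, then $\sigma$ breaks rectangles, provided that $\kappa_4(\mu)\neq0$ in the Hermitian case.*

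*Now let $(\sigma_i)_{i\in I}$ be a finite family of permutations that break rectangles, to which one may adjoin the identity and the transpose.*

*(b) The family $(A^{\sigma_i})_{i\in I}$ is asymptotically $*$-free if and only if*
$$\|K(\sigma_i,\sigma_j)\|_2+\|K(\sigma_i^\dagger,\sigma_j^\dagger)\|_2\to0\qquad\text{for all }i\ne j.\tag{2}$$

*(c) Suppose that (2) holds in operator norm and, in the Hermitian case, that $\operatorname{supp}\mu$ is connected. Then the family converges strongly to its free limit.*

**Remark 1.6.** Popa's sufficient condition [Pop18], which is implied by the conditions for freeness in [Au21], asks that the entries of each overlap have sum $o(N)$. Condition (2) asks this only of their squares.

Condition (2) alone does not give strong convergence. Take five independent uniform symmetric permutations that fix the first row and column. The sum of the five permuted matrices has a column of length $5+o(1)$, whereas its limit has norm $2\sqrt5$. We do not claim that the hypotheses of (c) are necessary.

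We prove these theorems by approximating $A$ by a polynomial in a GUE matrix. The estimate behind this step applies to general polynomials in Gaussian variables.

**Definition 1.7 (Matrix chaos).** A *kernel* $\mathcal K$ is a tensor with two *matrix legs* (row and column) and any number of *noise legs*. A *flattening* is the operator obtained by splitting the legs into inputs and outputs. Following [BLNvH24], we define:

- $\mathsf s(\mathcal K)$ as the largest norm of a flattening that separates the matrix legs;
- $\mathsf v(\mathcal K)$ as the largest norm of a flattening with both matrix legs on one side and at least one noise leg on the other (zero if there is no noise leg).

A *chaos of degree $q$* in independent standard Gaussians $g_1,\dots,g_n$ is a matrix
$$X=\sum_{k=0}^q\ \sum_{i_1,\dots,i_k}\mathcal K_k(i_1,\dots,i_k)\,{:}g_{i_1}\cdots g_{i_k}{:}$$
with matrix coefficients symmetric in the indices. The colons denote the Wick product. Every matrix of polynomials in $g$ has this form. Put $\mathsf s(X)=\max_k\mathsf s(\mathcal K_k)$ and $\mathsf v(X)=\max_k\mathsf v(\mathcal K_k)$.

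For self-adjoint $X$ of size $d$, define
$$\lambda^{(h)}(X)=\max\big\{\mathbb E\langle f(g),Xf(g)\rangle:\ f:\mathbb R^n\to\mathbb C^d\text{ polynomial},\ \deg f\le h,\ \mathbb E\|f(g)\|^2=1\big\}.$$
This is the top eigenvalue of an explicit deterministic matrix of size $d\binom{n+h}{h}$.

**Theorem 1.8.** *Let $X$ be a self-adjoint $d\times d$ chaos of degree $q\ge1$. For all $h\ge1$ and $p\ge2+\log d$,*
$$\big\|\lambda_{\max}(X)-\lambda^{(h)}(X)\big\|_{L^p}\le\frac{C_q\,\mathsf s(X)}{h^2}+C_{q,h}\,\mathsf v(X)\,p^{3q}.$$
*The constants do not depend on $d$ or $n$.*

So, when $\mathsf v(X)(2+\log d)^{3q}\ll\mathsf s(X)$, test vectors of bounded degree determine the edge to within any fixed multiple of $\mathsf s(X)$.

**Remark 1.9.** By Lemma 2.1(a) below, chaoses with bounded $\mathsf s$ and small $\mathsf v$ are closed under products. Applying the theorem to $-(X-z)^2$ therefore locates the whole spectrum, including its gaps. The order $h^{-2}$ is optimal, since $\lambda^{(h)}\to2\cos\frac{\pi}{h+2}$ for the GUE. The exponent $3q$ is not optimized, and $C_{q,h}$ comes from a compactness argument. For $q=1$, the edge was already known, with better error terms [BBvH23, BCSvH24].

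### 1.2. Examples

**Example 1.10.** Let $N=n_1n_2$, and let $\Gamma$ transpose the second tensor factor. Then $\|c\|=1/n_2$ and $\|c'\|=1/n_1$, so $\Gamma$ breaks rectangles whenever $n_1,n_2\to\infty$ (see (10)). For a uniformly random projection $P$ of rank $(t+o(1))N$, with $0<t<1$, the extreme eigenvalues of $P^\Gamma$ converge to $t\pm2\sqrt{t(1-t)}$. No relation between $n_1$ and $n_2$ is needed.

If $n_1=n_2=n$, the realignment $\mathrm R((a,b),(a',b'))=((a,a'),(b,b'))$ has $\|c\|=\|c'\|=1/n$. The overlaps in (2) among $\mathrm{id},\Gamma,\mathrm R$ have norm at most $1/n$. Hence, for a Haar unitary $U$, the triple $(U,U^\Gamma,U^{\mathrm R})$ converges strongly to a $*$-free family consisting of a Haar unitary and two circular elements.

**Example 1.11.** Let $M$ be a symmetric $0$–$1$ matrix with row sums uniformly $(\alpha+o(1))N$, at distance $o(N)$ in norm from the matrix with all entries $\alpha$. Let $\sigma$ fix the positions where $M=1$ and transpose the others. This is a homogeneous permutation of the kind studied in [Au21].

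Up to $o(1)$, we have $T=\alpha V_{\rm id}V_{\rm id}^*+(1-\alpha)V_\intercal V_\intercal^*$, $V_{\rm id}^*V=\alpha$ and $V_\intercal^*V=1-\alpha$. If $\mu$ has variance one, then $A^\sigma$ converges in distribution to
$$\alpha x_1+(1-\alpha)x_2+\sqrt{2\alpha(1-\alpha)}\,s,$$
where $x_1,x_2$ have law $\mu$, $s$ is standard semicircular, and the three are free. The proof of Theorem 1.3 finds these three components in every admissible map.

### 1.3. Background

A family of random matrices *converges in distribution* if $\mathbb E\operatorname{tr}P$ converges for every $*$-polynomial $P$. It converges *strongly* if, in addition, $\|P\|$ converges in probability to the norm of $P$ evaluated at the limit. We use the following standard facts.

**(F1) Cumulants** [Spe98]. Operator-valued moments are sums $m_n=\sum_{\pi\in NC(n)}\kappa_\pi$, where $\kappa_\pi$ is computed by repeatedly replacing an interval block by its value. If $\|\kappa_k\|\le C^k$, then for large $z$ the series $Y=\sum_nz^{-n-1}m_n$ satisfies $z=Y^{-1}+\sum_k\kappa_k(Y,\dots,Y)$.

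**(F2) Weingarten asymptotics** [Col03]. Let $A$ be an invariant ensemble or a Haar unitary, and let $A_s\in\{A,A^*\}$. Then
$$\mathbb E\prod_{s=1}^nA_s(i_s,j_s)=\sum_{\pi\in S_n}N^{\#\pi-n}(\kappa_\pi+o(1))\prod_s\delta_{j_s,i_{\pi(s)}}.$$
Here $\#\pi$ counts cycles, $\kappa_\pi$ is the product of the limiting free cumulants along the cycles, and the errors do not depend on the indices.

**(F3) Concentration.** An $L$-Lipschitz function of a Haar unitary, in the Hilbert–Schmidt metric, deviates from its mean by $t$ with probability at most $2e^{-\gamma Nt^2/L^2}$, with $\gamma>0$ universal [MM13]. On Gaussian space, $\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\|\nabla F\|_{L^p}$ for $p\ge2$ [Pis86]. Polynomials of degree $h$ with values in a Hilbert space satisfy $\|f\|_{L^4}^2\le3^h\|f\|_{L^2}^2$ [Jan97].

**(F4) Majorization.** If $F$ is convex on Hermitian matrices, then $x\mapsto\mathbb EF(UxU^*)$ is monotone under majorization of eigenvalues.

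**(F5) Isometries** [Cun77, VDN92]. The norm of a $*$-polynomial in isometries with orthogonal ranges is at most its norm at the creation operators $l_i$ of the full Fock space. There $l_i+l_i^*$ is semicircular, $l_i+l_j^*$ is circular for $i\ne j$, and variables built from disjoint sets of indices are free. The vacuum state is a faithful trace on the $C^*$-algebra generated by such a free family.

**(F6) Wiener chaos** [Jan97]. The $\mathbb C^d$-valued polynomials in $g$ form the orthogonal sum of the spaces $\mathcal H_s=\mathbb C^d\otimes\operatorname{Sym}^sH$, where $H=\mathbb C^n$. Multiplication by $g_i$ is $a_i^*+a_i$, with $[a_i,a_j^*]=\delta_{ij}$. Multiplication by a Wick product is obtained by expanding and writing all creation operators on the left. We let $P_s$ denote the projection onto degrees at most $s$.

Several ideas below have precedents. For linear Gaussian matrices, intrinsic freeness and Lehner's upper bound are derived from creation and annihilation operators in [BKNPW26]. Asymptotic Cuntz relations are used for strong convergence in [Shl26]. We take the comparison by majorization from [ASY14] and the coupling with the GUE from [CM14]. The main new steps are the product rule in arbitrary degree (Lemma 2.3), the reduction to bounded degree (Lemma 2.4), and the decomposition in Lemma 2.9.

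## 2. Proofs of the main results

### 2.1. Products of thin kernels

We start with a bound on contractions of tensors.

**Lemma 2.1.** *Form $\mathcal K''$ by contracting the column leg of $\mathcal K$ with the row leg of $\mathcal K'$, and any number of noise legs of $\mathcal K$ with noise legs of $\mathcal K'$.*

*(a) $\mathsf s(\mathcal K'')\le\mathsf s(\mathcal K)\mathsf s(\mathcal K')$ and $\mathsf v(\mathcal K'')\le\max\big(\mathsf v(\mathcal K)\mathsf s(\mathcal K'),\mathsf s(\mathcal K)\mathsf v(\mathcal K')\big)$.*

*(b) Consider a flattening of $\mathcal K''$ whose row leg is an output and whose column leg is an input. If an uncontracted noise leg of $\mathcal K$ is an input and an uncontracted noise leg of $\mathcal K'$ is an output, then its norm is at most $\mathsf v(\mathcal K)\mathsf v(\mathcal K')$.*

*Proof.* Any flattening of $\mathcal K''$ is a composition of a flattening of $\mathcal K$ and one of $\mathcal K'$, each tensored with an identity. Either kernel may be applied first, with the contracted legs among its outputs.

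For the bound on $\mathsf s$, make the column leg an input and apply $\mathcal K'$ first. For the bound on $\mathsf v$, make both matrix legs outputs and apply first a kernel that has an input noise leg. For (b), apply $\mathcal K$ first. Then both matrix legs of $\mathcal K$ are outputs, and both matrix legs of $\mathcal K'$ are inputs. ∎

A *monomial of type $(m,l)$* is an operator
$$W=\sum\mathcal K(i_1,\dots,i_m;j_1,\dots,j_l)\otimes a^*_{i_1}\cdots a^*_{i_m}a_{j_1}\cdots a_{j_l}.$$
Write $[\mathcal K]:\mathbb C^d\otimes H^{\otimes l}\to\mathbb C^d\otimes H^{\otimes m}$ for the associated flattening. The operator $W$ vanishes below degree $l$. On $\mathcal H_{l+s}$ it is $\sqrt{(l+s)!(m+s)!}/s!$ times $[\mathcal K]\otimes1$, followed by symmetrization. Hence
$$\|WP_s\|\le(s+m)^{(m+l)/2}\|[\mathcal K]\|.\tag{3}$$

For a chaos $X$ of degree $q$ with $d$ rows, possibly rectangular, we have
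$$\mathbb E\|X\|^{2k}\le\mathbb E\operatorname{Tr}(XX^*)^k\le d\,\|P_{kq}XP_{kq}\|^{2k}.\tag{4}$$
Together with (3), this gives
$$\big\|\,\|X\|\,\big\|_{L^p}\le C_q\,\mathsf s(X)p^{q/2}\qquad(p\ge2+\log d).\tag{5}$$

We now work with sequences indexed by $N$. Fix numbers $\ell=\ell_N\ge1$ with $\log d=O(\ell)$. Consider sequences of operators $x$ that change the degree by a bounded amount and satisfy
$$\|x\|_{\mathfrak A}:=\sup_{C}\limsup_{N}\|xP_{C\ell}\|=\sup_C\limsup_N\|P_{C\ell}xP_{C\ell}\|<\infty.$$
This is a $C^*$-seminorm. Let $\mathfrak A$ be the separated completion; we use the same symbol for every choice of $d$.

For self-adjoint $x$, the inequality $x\le\lambda$ holds in $\mathfrak A$ exactly when, for every $C$, the compression of $x$ to degrees at most $C\ell$ is at most $\lambda+o(1)$. To see this, add a large constant to $x$ and take norms.

**Lemma 2.2.** *If a chaos $X$ of bounded degree belongs to $\mathfrak A$, then $\mathbb E(\|X\|-\|X\|_{\mathfrak A})_+\to0$. If $X$ is self-adjoint and $X\le\lambda$ in $\mathfrak A$, then $\mathbb E(\lambda_{\max}(X)-\lambda)_+\to0$.*

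*Proof.* Let $b>b'>\|X\|_{\mathfrak A}$ and $k=\lceil C\ell\rceil$. By (4), $\mathbb E(\|X\|-b)_+\le bd(b'/b)^{2k}$ for large $N$. This is uniformly small when $C$ is large. For the second claim, add a large constant to $X$. ∎

Fix an integer $M$. Call a monomial *thin* if its kernel has $\mathsf s=O(1)$ and $\mathsf v=o(\ell^{-M})$. The next lemma says that only maximal contractions survive in a product of thin monomials.

**Lemma 2.3.** *Let $W,W'$ be thin, of types $(m,l)$ and $(m',l')$, with $m,l,m',l'\le M$.*

*(a) Let $k=\min(l,m')$, and let $W''$ collect the terms with $k$ contractions in the normal ordering of $WW'$. Then $W''$ is thin of type $(m+m'-k,\ l+l'-k)$, and $\|WW'-W''\|_{\mathfrak A}=0$.*

*(b) $\|W\|_{\mathfrak A}=\limsup\|W|_{\mathcal H_l}\|\le\sqrt{m!\,l!}\,\limsup\|[\mathcal K]\|$.*

*Proof.* (a) Thinness follows from Lemma 2.1(a). Every other term leaves an annihilation operator of $W$ and a creation operator of $W'$ uncontracted. By Lemma 2.1(b), its flattening has norm $o(\ell^{-2M})$. It has at most $4M$ noise legs, so (3) finishes the proof.

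(b) Let $Z=W^*W|_{\mathcal H_l}\ge0$, extended by zero to $\mathbb C^d\otimes H^{\otimes l}$. By (a), $W^*W$ agrees, up to a null sequence, with a thin monomial of type $(l,l)$. The discarded terms vanish on $\mathcal H_l$, so $Z$ is a constant multiple of its symmetrized kernel. Thus $\mathsf v(Z)=o(\ell^{-M})$.

On $\mathcal H_s$, this monomial is $\Sigma=\sum_JZ_J$. Here $J$ runs over the $l$-subsets of $[s]$, and $Z_J$ acts on $\mathbb C^d$ and on the factors in $J$. For $J\ne J'$, Lemma 2.1(b) gives $\|Z_JZ_{J'}\|\le\mathsf v(Z)^2$. Hence
$$\Sigma^2\le\|Z\|\Sigma+s^{2l}\mathsf v(Z)^2.$$
It follows that $\|\Sigma\|\le\|Z\|+o(1)$ uniformly for $s\le C\ell$. The other inequalities are immediate. ∎

### 2.2. Asymptotics for the edge of a matrix chaos

Lemma 2.3(b) says that a thin monomial attains its norm in the lowest possible degree. We deduce that positivity in low degrees propagates to high degrees.

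**Lemma 2.4.** *Let $X$ be a sequence of self-adjoint chaoses of degree $q$ with $\mathsf s(X)\le1$ and $\mathsf v(X)=o(\ell^{-2q})$, where $\ell=2+\log d$. For every $h\ge1$,*
$$X\le\limsup_N\lambda^{(h)}(X)+C_q/h^2\quad\text{in }\mathfrak A.$$

*Proof.* Take $M=2q$. We can write $X=\sum_{m+l\le q}W_{m,l}$, where the $W_{m,l}$ are thin and $\|W_{m,l}\|_{\mathfrak A}\le C_q$. Since $\lambda^{(h)}\ge-1$, we may assume $h\ge2q$. Put $J=\lfloor h/q\rfloor-1$.

*Step 1: local arrays.* For $n\in\mathbb Z$, let $\mathcal G_n=\mathcal H_n\oplus\dots\oplus\mathcal H_{n+q-1}$, with $\mathcal H_s=0$ for $s<0$. A *local array* $x=(x_{ij})_{0\le i,j<q}$ has entries
$$x_{ij}=\sum_{f=-q}^{\min(i,j)}W^{ij}_f,\qquad W^{ij}_f\text{ thin of type }(i-f,j-f).$$
It defines an operator $x[n]$ on each $\mathcal G_n$, whose $(i,j)$ block maps $\mathcal H_{n+j}$ to $\mathcal H_{n+i}$. On families of operators on the spaces $\mathcal G_n$, define two $C^*$-seminorms:
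$$\|x\|_{\rm low}=\limsup_N\max_{n\le q}\|x[n]\|,\qquad\|x\|_{\rm high}=\sup_C\limsup_N\max_{n\le C\ell}\|x[n]\|.$$
By Lemma 2.3(a), types multiply according to
$$(i-f,j-f)\cdot(j-f',k-f')=(i-f'',k-f''),\qquad f''=\min(f,f').\tag{6}$$
So local arrays form a unital $*$-algebra, modulo families that are null for $\|\cdot\|_{\rm high}$.

The $(i,j)$ block of $x[-f]$ is the restriction of $\sum_{f'\ge f}W^{ij}_{f'}$ to $\mathcal H_{j-f}$. Lemma 2.3(b) therefore gives
$$\|W^{ij}_f\|_{\mathfrak A}\le\|x\|_{\rm low}+\sum_{f'>f}\|W^{ij}_{f'}\|_{\mathfrak A}.$$
By downward induction on $f$, we get $\|x\|_{\rm high}\le C_q\|x\|_{\rm low}$. Applying this to the powers of $x^*x$ and taking roots shows that the two seminorms are equal.

Call a family *almost local* if it is a limit of local arrays in $\|\cdot\|_{\rm high}$. The equality extends to such families. Suppose that $x$ is self-adjoint and almost local, with $x[n]\ge\eta>0$ for $n\le q$. Applying the equality to $t-x$ for a large constant $t$ gives
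$$x[n]\ge\eta-o(1)\quad\text{uniformly for }n\le C\ell.\tag{7}$$
In that case $x^{-1}$ is almost local too, by polynomial approximation.

*Step 2: Schur complements.* The operator $X$ is block tridiagonal with respect to $\mathcal G_n,\mathcal G_{n+q},\dots$. Its diagonal blocks $x_0[n]$ form a local array. Let $b[n]:\mathcal G_n\to\mathcal G_{n+q}$ be the off-diagonal block.

The $(i,j)$ entry of $b$ involves only types $(q+i-f,j-f)$ with $f\ge0$. The types in a local array $x$ can be written as $(q+i-f,q+j-f)$ with $f\ge0$. By (6), the map $x\mapsto(b[n]^*x[n+q]b[n])_n$ preserves almost local families.

Choose $\lambda$ and $\eta>0$ such that $\lambda-\lambda^{(h)}(X)\ge\eta$ for large $N$. Let $Y_k[n]$ be the compression of $\lambda-X$ to $\mathcal G_n\oplus\dots\oplus\mathcal G_{n+(k-1)q}$. Its Schur complement on the first block is given by
$$Z_1[n]=\lambda-x_0[n],\qquad Z_k[n]=\lambda-x_0[n]-b[n]^*Z_{k-1}[n+q]^{-1}b[n].$$

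We claim, for $k\le J$, that $Z_k$ is almost local, and that $Z_k[n]\ge\eta/2$ and $Y_k[n]>0$ for $n\le C\ell$ and large $N$. Assume this for $k-1$. Then $Z_k$ is almost local by the recursion. For $n\le q$, the operator $Y_k[n]$ involves only degrees at most $h$, so $Y_k[n]\ge\eta$ and hence $Z_k[n]\ge\eta$. Now (7) gives the bound on $Z_k[n]$ for all $n\le C\ell$, and positivity of $Y_k[n]$ follows. The same argument covers $k=1$.

Thus $X\le\lambda$ on every window of $L=Jq$ consecutive degrees below $C\ell$.

*Step 3: localization.* We use the IMS localization formula. Let $\chi(s)=\sqrt{2/(L+1)}\sin\frac{\pi s}{L+1}$ for $1\le s\le L$, and let $\chi=0$ elsewhere. Let $\chi_n$ act on $\mathcal H_s$ as the scalar $\chi(s-n)$. Then $\sum_n\chi_n^2=1$, and Step 2 gives
$$\sum_{m,l}\beta_{m-l}W_{m,l}=\sum_n\chi_nX\chi_n\le\lambda\quad\text{in }\mathfrak A,\qquad\beta_t=\sum_s\chi(s)\chi(s+t).$$
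Finally, $1-\beta_t=\frac12\sum_s(\chi(s+t)-\chi(s))^2=O(t^2/L^2)$, and $L\ge h/3$. ∎

*Proof of Theorem 1.8.* Normalize $\mathsf s(X)=1$. View $\nabla X=(\partial_iX)_i$ as a $d^2\times n$ chaos. The flattenings that separate its rows from its columns are among those defining $\mathsf v(X)$, so $\mathsf s(\nabla X)\le q\,\mathsf v(X)$. Also $|\nabla\lambda_{\max}(X)|\le\|\nabla X\|$ almost everywhere. By (F3) and (5),
$$\|\lambda_{\max}(X)-\mathbb E\lambda_{\max}(X)\|_{L^p}\le C_q\mathsf v(X)p^{q/2}.$$
If $f$ attains $\lambda^{(h)}(X)$, then Cauchy–Schwarz and (F3) give
$$\lambda^{(h)}(X)\le\mathbb E\big[\lambda_{\max}(X)\|f\|^2\big]\le\mathbb E\lambda_{\max}(X)+3^hC_q\mathsf v(X)p^{q/2}.$$

For the other direction, let $\ell=2+\log d$. There is $\delta=\delta(q,h)>0$ such that $\mathsf v(X)\ell^{2q}\le\delta$ implies
$$\mathbb E\lambda_{\max}(X)\le\lambda^{(h)}(X)+2C_q/h^2.$$
Otherwise, a sequence of counterexamples along which $\lambda^{(h)}$ converges would contradict Lemmas 2.2 and 2.4. If instead $\mathsf v(X)\ell^{2q}>\delta$, then (5) gives
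$$\mathbb E\lambda_{\max}(X)-\lambda^{(h)}(X)\le C_q\ell^{q/2}\le C_q\delta^{-1}\mathsf v(X)\ell^{3q}.\qquad∎$$

### 2.3. Linear images of polynomials in the GUE

From now on, $\ell=\log N$ and $M$ is as large as needed.

View $\Phi$ as the tensor $\Phi(E_{ij})(x,y)$. Moving a leg of dimension $N$ across a flattening changes its norm by a factor of at most $\sqrt N$. With $\mathsf s=\mathsf s(\Phi)$ and $\mathsf v=\mathsf v(\Phi)$, this gives the following bounds.

| Split of the legs | Bound on the norm |
|---|---|
| $(xij;y)$ or $(x;yij)$ | $\sqrt N\,\mathsf s$ |
| $(xi;yj)$ or $(xj;yi)$, that is, $Nc$ or $Nc'$ | $N\mathsf s$ |
| $(xy;ij)$ | $\sqrt N\,\mathsf v$ |
| $(xyi;j)$ or $(xyj;i)$ | $N\mathsf v$ |
| $(xyij;\emptyset)$ | $N^{3/2}\mathsf v$ |

In particular, $c$ and $c'$ are kernels with $\mathsf v(c),\mathsf v(c')\le\mathsf v(\Phi)$. The same holds for $V$, with $(i,j)$ treated as one leg. By Lemma 2.1,
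$$\|(c_\Phi)_{01}Y(c'_\Psi)_{02}\|\le\mathsf v(\Phi)\mathsf v(\Psi)\|Y\|\qquad(Y\in M_d),\tag{8}$$
and likewise in the opposite order. We also record the identity $V^*u_{01}V=N\operatorname{Tr}_N(c^*uc)$, where $\operatorname{Tr}_N$ is the partial trace. It has an analogue for $u_{02}$ and $c'$.

Let $G$ be a GUE matrix with entry variance $1/N$. With $H=\mathbb C^N\otimes\mathbb C^N$, we have
$$G=S+S^*,\qquad S=N^{-1/2}\sum_{i,j}E_{ij}\otimes a^*_{ij}.$$
Linear maps, including $\intercal$, act on the matrix factor. Let ${:}G^k{:}$ be the entrywise Wick ordering of $G^k$. Let $p_k$ be the orthonormal polynomials of the semicircle law $\mathrm{sc}$.

**Lemma 2.5.** *Let $\Phi,\Psi$ be admissible and $k,l\ge1$. The following hold in $\mathfrak A$.*

*(a) $\|\Phi({:}G^k{:})-\Phi(S^k)-\Phi^\dagger(S^k)^*\|\le C_k\limsup(\|c_\Phi\|+\|c'_\Phi\|)$.*

*(b) $S$ is an isometry and ${:}G^k{:}=p_k(S+S^*)$. The same holds for $S^\intercal$ and $G^\intercal$.*

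*(c) $\Phi(S^k)^*\Psi(S^k)=V_\Phi^*V_\Psi$. If $k<l$, then $\|\Phi(S^k)^*\Psi(S^l)\|\le C_l\limsup\|T_\Phi^*V_\Psi\|$.*

*(d) $\Phi(SS^*)$ is thin of type $(1,1)$, with flattening $(c_\Phi)_{01}$. If $\|(c_\Phi)_{01}V_\Psi\|\to0$, then $\Phi(SS^*)\Psi(S^l)=0$. The same holds for $\Phi(S^\intercal(S^\intercal)^*)$, with $02$ in place of $01$.*

*Proof.* An unsymmetrized kernel of $\Phi({:}G^k{:})$ is the chain
$$N^{-k/2}\sum_{i_0,\dots,i_k}\Phi(E_{i_0i_k})\otimes(e_{i_0}\otimes e_{i_1})\otimes\dots\otimes(e_{i_{k-1}}\otimes e_{i_k}).$$
Split its noise legs into two sides, with $w$ changes of side along the chain. Each adjacent pair on the same side contributes a factor $\sqrt N$ to the norm. The flattening therefore has $N^{-(w+1)/2}$ times the norm of the flattening of $\Phi$ in which $i$ follows the first noise leg and $j$ follows the last.

By the table, all flattenings entering $\mathsf v$ have norm at most $\mathsf v(\Phi)$. A flattening that separates the matrix legs has norm at most $\mathsf s$ if $w=0$, equal to $\|c\|$ or $\|c'\|$ if $w=1$, and at most $\mathsf s/N$ if $w\ge2$. So the $2^k$ monomials making up $\Phi({:}G^k{:})$ are thin, and Lemma 2.3(b) gives (a).

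For $\Phi=\mathrm{id}$, we have $\|c'\|=1/N$. Hence ${:}G^k{:}=\sum_{j=0}^kS^j(S^*)^{k-j}$ in $\mathfrak A$. Lemma 2.3(a) gives $S^*S=1$, and the recursion for $p_k$ gives (b).

For (c), write the flattening of $\Psi(S^l)$ as $\Sigma_lV_\Psi$. Here the isometry $\Sigma_l$ inserts $l-1$ *bonds*, which are copies of $\Omega=N^{-1/2}\sum_ie_i\otimes e_i$ joining the second half of a noise leg to the first half of the next. By Lemma 2.3(a), the product is a sum over injections of the $k$ legs of the first chain into the $l$ legs of the second.

Suppose that some bond of the first chain is not sent to a bond of the second. There are two cases.

- It shares exactly one half-leg with a bond of the second chain. The two projections onto $\Omega$ then have a product of norm $1/N$.
- It joins the two free ends. We then gain the factor $\|(1\otimes\Omega^*)V_\Psi\|=\|\Psi(1)\|/N\le\mathsf v(\Psi)$.

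So only increasing injections onto intervals remain. For $k=l$, the only one gives $V_\Phi^*V_\Psi$. For $k<l$, the initial and final intervals give $\Sigma_{l-k}(c_\Phi^*)_{01}V_\Psi$ and $\Sigma_{l-k}(c_\Phi'^*)_{02}V_\Psi$, whose sum is $\Sigma_{l-k}T_\Phi^*V_\Psi$. An interior interval gives an isometric image of $N^{-1}(V_{\Phi^\dagger}\otimes1)V_\Psi$, which is negligible. This proves (c).

The formula for the flattening in (d) is direct. Contracting with the first leg of $\Psi(S^l)$ gives $\Sigma_lc_{01}V_\Psi$. For any other leg, $c$ acts on half of a bond. This gives the factor $\|N^{-1}\operatorname{Tr}_Nc^*c\|^{1/2}\le\mathsf s/N$. The transposed case is the same, read from the other end of the chain. ∎

For a polynomial $f=\sum_{k\ge1}f_kp_k$, put $A_f=\sum_kf_k\,{:}G^k{:}$. Wick ordering commutes with unitary conjugation, so $A_f$ is an equivariant function of $G$. By Lemmas 2.5(b) and 2.2,
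$$\mathbb E\|A_f-f(G)\|\to0.\tag{9}$$

In proving Theorems 1.3 and 1.5, we may replace $\Phi$ by $x\mapsto\Phi(x-\operatorname{tr}x)$, and so assume $\Phi(1)=0$. Indeed, $\|\Phi(1)\|\le N\mathsf v$, so $V,c,c'$ change by $O(\mathsf v)$. The image of an invariant ensemble is unchanged. The image of a Haar unitary changes in norm by $O(\mathsf v)$ in every $L^p$, since $\operatorname{Tr}U$ has bounded moments.

**Lemma 2.6.** *If $\Phi$ is admissible and $\Phi(1)=0$, then $\mathbb E\|\Phi(UxU^*)\|\le C\|x\|$ for all $x\in M_N$, with $C$ independent of $N$.*

*Proof.* We may assume that $x$ is Hermitian and traceless, with $\|x\|\le1$. Its $k$ largest eigenvalues sum to at most $\min(k,N-k)$. The expected sum of the $k$ largest eigenvalues of $G$ is concave in $k$, vanishes at $0$ and $N$, and is of order $N$ at $\lfloor N/2\rfloor$. So $x$ is majorized by a constant multiple of the expected ordered spectrum of $G$.

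By (F4) and Jensen's inequality, $\mathbb E\|\Phi(UxU^*)\|\le C\,\mathbb E\|\Phi(G)\|$. This is bounded by Lemmas 2.2 and 2.3. ∎

### 2.4. Asymptotics for the moments

**Lemma 2.7.** *Let $A$ be an invariant ensemble or a Haar unitary, and let $A_s\in\{A,A^*\}$ have limits $x_s$. Let $\Phi_s$ be admissible with $\Phi_s(1)=0$, and let $Y_s\in M_d$ be bounded and deterministic. Up to $o(1)$ in norm,*
$$\mathbb E[\Phi_1(A_1)Y_1\cdots Y_{n-1}\Phi_n(A_n)]$$
*is the sum over noncrossing partitions without singletons in which a block $\{s_1<\dots<s_k\}$ acts by*
$$(Z_1,\dots,Z_{k-1})\mapsto\kappa_k(x_{s_1},\dots,x_{s_k})\,V_{\Phi_{s_1}^\dagger}^*Z_1T_{\Phi_{s_2}}Z_2\cdots T_{\Phi_{s_{k-1}}}Z_{k-1}V_{\Phi_{s_k}}.$$

*Proof.* Apply (F2). Permutations with a fixed point contribute zero. In every other term, the tensor $\Phi_s$ is joined by two lines to the positions $\pi(s)$ and $\pi^{-1}(s)$.

Read the term as a product of operators from right to left. If both lines at a position go left, its factor is $\sqrt NV_{\Phi_s}$. If both go right, it is $\sqrt NV^*_{\Phi_s^\dagger}$. Otherwise it is $Nc_{\Phi_s}$ or $Nc'_{\Phi_s}$. A cycle with $u$ positions of the first kind also has $u$ of the second kind, and its total power of $N$ is $N^{1-u}$. Thus only $u=1$ matters.

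On a given block, such cycles correspond to the choices of $c_{01}$ or $c'_{02}$ at each middle position.

Suppose that the partition into cycles has a crossing. Replace interval blocks by their bounded values until none is left. Take the remaining block with the smallest maximum, and let $s+1$ begin its last run of consecutive positions. Then $s+1$ is not the first position of its block. Also, $s$ lies in another block and is not its last position. So the factor at $s$ has an input noise leg, the factor at $s+1$ has an output noise leg, and the two share no line. Lemma 2.1(b) shows that the term is $o(1)$.

For a noncrossing partition, (8) removes the choices that use both $c$ and $c'$ in one block. The two remaining choices are the increasing and decreasing cyclic orders, which coincide if $k=2$. They carry the same scalar cumulant, because the $x_s$ commute. By (8) again, their sum is the stated expression up to $o(1)$. ∎

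Expanding $(B+\Phi(A))^n$ now proves Theorem 1.3(i).

### 2.5. Asymptotics for the largest eigenvalue

We first collect the scalar facts needed to vary the law. Let $\Gamma_\mu(u)$ be the integral over $[0,u]$ of the decreasing quantile function of $\mu$. For traceless matrices, majorization is the pointwise order on these functions.

**Lemma 2.8.** *If centered measures $\mu_j$ converge with their edges to $\mu$, then $r_{\mu_j}\to r_\mu$ locally uniformly, and $\Gamma_{\mu_j}/\Gamma_\mu\to1$ uniformly on $(0,1)$. If $\mu$ has atoms at both edges, then $r_\mu$ is real-analytic on $\mathbb R$.*

*Proof.* By (1), the functions $\rho_{\mu_j}$ converge pointwise. They are uniformly Lipschitz by their spectral description. This gives the first claim away from zero, and the power series gives it near zero.

The functions $\Gamma_{\mu_j}(u)/u$, extended at $u=0$ by the upper edge, are monotone on $[0,1/2]$. They converge pointwise to a positive continuous function, and hence uniformly. The interval $[1/2,1]$ is symmetric.

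If there are atoms at both edges, the infimum in (1) is a solution of $\int(z-tx)^{-1}d\mu=1$ with $z>\max tx$. The implicit function theorem then applies. ∎

The upper bound rests on one operator inequality.

**Lemma 2.9.** *Let $\Phi=\Phi^\dagger$ be admissible with $\Phi(1)=0$, and let $A$ be an invariant ensemble with law $\mu$. Then*
$$\mathbb E\,\lambda_{\max}\big(\Phi(A)-1-V^*r_\mu(T)V\big)_+\to0.$$

*Proof.* We first treat $A_f$ for a real polynomial $f=\sum_{k\ge1}f_kp_k$. Let $\nu$ be the image of $\mathrm{sc}$ under $f$, and write $r=r_\nu$ and $\rho=\rho_\nu$. Note that $r(0)=\sum f_k^2$.

*Step 1: splitting the map.* For self-adjoint $u\in M_d\otimes M_N$, let $\Psi_u$ be the map with $c_{\Psi_u}=u$. By Choi's theorem, it is completely positive if $u\ge0$. We have
$$\Phi=\Psi_c=\Psi_{c'}\circ\intercal,\qquad\Psi_{c^2}(1)=V^*V,\qquad\mathsf s(\Psi_u)^2=\|\Psi_{u^2}(1)\|.$$
The formula $\Psi_{c^2}(x)=N^{-1}\sum_{j,k}\Phi(xE_{jk})\Phi(E_{kj})$ gives $\mathsf v(\Psi_{c^2})\le\mathsf s(\Phi)\mathsf v(\Phi)$. Moreover, if $-u'\le u\le u'$, then $\|\Psi_u(x)\|_{HS}\le\|\Psi_{u'}(x)\|_{HS}$ for $x\ge0$. Hence $\mathsf v(\Psi_u)\le2\mathsf v(\Psi_{u'})$.

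Fix $\delta>0$, and let $e=\mathbf 1(|c|>\delta)$ and $e'=\mathbf 1(|c'|>\delta)$. We have $e\le c^2/\delta^2$ and $|c|e\le c^2/\delta$. So $\Psi_e$ and $\Psi_{ce}$ are admissible, and completely bounded uniformly in $N$. The same holds with primes. Define $\Phi_0$ by
$$\Phi=\Psi_{ce}+\Psi_{c'e'}\circ\intercal+\Phi_0,\qquad\text{so that}\qquad V_0:=V_{\Phi_0}=(1-e_{01}-e'_{02})V.$$

For any map $\Psi$, the matrix $Nc'_\Psi$ is the image of the flip unitary under $\Psi\otimes\mathrm{id}$. So $\|c'_\Psi\|\le\|\Psi\|_{cb}/N$. It follows that $\|c_{\Phi_0}\|,\|c'_{\Phi_0}\|\le\delta+o(1)$. Finally, (8) gives $\|e_{01}e'_{02}\|\le\mathsf v(\Phi)^2/\delta^2\to0$.

*Step 2: the completely bounded parts.* Let $l$ be the shift $p_k\mapsto p_{k+1}$ on $L^2(\mathrm{sc})$. Then $l+l^*$ is multiplication by $x$, and $1-ll^*=|1\rangle\langle1|$. The spectral description of $\rho$ gives $tf(l+l^*)\le\rho(t)+ll^*$. By (F5) and Lemma 2.5(b),
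$$tA_f\le\rho(t)+SS^*+o(1)$$
after compression to degrees at most $C\ell$. The error is uniform for bounded $t$, because both sides are Lipschitz in $t$.

For each eigenvalue $t$ of $c$ with $|t|>\delta$, let $e_t$ be its spectral projection. Apply the completely positive map $\Psi_{e_t}$ to the inequality and sum over $t$. The errors add up to $o(1)\Psi_e(1)=o(1)$. Thus, in $\mathfrak A$,
$$\Psi_{ce}(A_f)\le V^*(r(c)e)_{01}V+Q,\qquad Q=\Psi_e(SS^*).$$
In the same way,
$$\Psi_{c'e'}(A_f^\intercal)\le V^*(r(c')e')_{02}V+Q',\qquad Q'=\Psi_{e'}(S^\intercal(S^\intercal)^*).$$

*Step 3: the remainder.* The flattenings of $Q$ and $Q'$ are $e_{01}$ and $e'_{02}$. By Lemma 2.3, $Q$ and $Q'$ are mutually orthogonal projections in $\mathfrak A$. Put $L=\sum_kf_k\Phi_0(S^k)$. Lemma 2.5 gives
$$QL=Q'L=0,\qquad\Phi_0(A_f)=L+L^*+O(\delta),\qquad L^*L=r(0)V_0^*V_0+O(\delta),$$
with constants independent of $\delta$. Expanding $|1-Q-Q'-L|^2\ge0$, we obtain
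$$\Phi_0(A_f)\le1-Q-Q'+r(0)V^*(1-e_{01}-e'_{02})V+O(\delta).$$

Add the three inequalities. The projections $Q$ and $Q'$ cancel. Letting $\delta\to0$ gives
$$\Phi(A_f)\le1+V^*\big(r(c)_{01}+r(c')_{02}-r(0)\big)V=1+V^*r(T)V\quad\text{in }\mathfrak A.$$
The equality follows from (8) by polynomial approximation of $r$. Lemma 2.2 now gives the claim for $A_f$ and $\nu$.

*Step 4: general laws.* By approximating the quantile function, choose polynomials $f$ as above whose laws $\nu$ converge with their edges to $\mu$. By Lemma 2.8, after multiplying them by factors tending to one, we may assume $\inf\Gamma_\nu/\Gamma_\mu>1$.

Fix such an $f$. By (9) and Lemma 2.8, the matrix $A_f-\operatorname{tr}A_f$ majorizes $D$ with probability tending to one. Apply (F4) to the nonnegative convex function $x\mapsto\lambda_{\max}(\Phi(x)-1-V^*r_\nu(T)V)_+$. This proves the claim for $A$ with $r_\nu$ in place of $r_\mu$. Finally, let $\nu\to\mu$. ∎

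*Proof of Theorem 1.3(ii).* The extreme eigenvalues of $X$ are $O(\sqrt N\mathsf v)$-Lipschitz functions of $U$. By (F3), they lie within $\mathsf v\log N=o(1)$ of their means, outside an event whose probability decays faster than any power of $N$. The means are bounded by Lemma 2.6. So it suffices to estimate $\mathbb E\lambda_{\max}(X)$.

*Upper bound.* Choose $Y$ attaining $\Lambda_\varepsilon$ up to $o(1)$. Since $R(Y)\ge0$ and $\Lambda_\varepsilon=O(1)$, the inverse $Y^{-1}$ is bounded. Apply Lemma 2.9 to the admissible map $Y^{1/2}\Phi(\cdot)Y^{1/2}$ and conjugate by $Y^{-1/2}$. We get $\Phi(A)\le Y^{-1}+R(Y)$, up to a scalar error that tends to zero in $L^1$.

*Lower bound.* Suppose first that $\mu$ has atoms at both edges. It suffices to work along a subsequence on which $\mathbb E\lambda_{\max}(X)$ has a limit $\lambda$. Choose $C$ and $\eta_N\to0$ such that $\mathcal E=\{-C\le X\le\lambda+\eta_N\}$ fails with superpolynomially small probability. Define
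$$Y(z)=\mathbb E\big[(z+\eta_N-X)^{-1}\mathbf 1_{\mathcal E}\big],\qquad z>\lambda.$$

We work in the $C^*$-algebras of bounded matrix sequences modulo null sequences. There $Y(z)$ is positive, invertible and real-analytic in $z$. Since $\|X\|\le N^{O(1)}$ surely, restricting to $\mathcal E$ does not affect the moments. Part (i) and (F1) give, for large $z$,
$$z=B+Y(z)^{-1}+V^*r_\mu(Y(z)T)\,Y(z)V.$$

For every $z>\lambda$, the element $Y(z)T$ is similar to a self-adjoint element, so its spectrum is real. By Lemma 2.8, $r_\mu$ is holomorphic near $\mathbb R$. The right side is therefore real-analytic on $(\lambda,\infty)$, and the identity holds on this whole interval. Its last term is $R(Y(z))$. At $z=\lambda+\varepsilon$ we have $0<Y(z)\le1/\varepsilon$, so $\Lambda_\varepsilon\le\lambda+\varepsilon+o(1)$.

For general $\mu$, replace the largest $\lfloor\eta N\rfloor$ eigenvalues of $D$ by their average, and do the same for the smallest. The new matrix is majorized by $D$, so $\mathbb E\lambda_{\max}(X)$ does not increase, by (F4). The new law has atoms at both edges, and it converges with its edges to $\mu$ as $\eta\to0$. By Lemma 2.8, the change in $\Lambda_\varepsilon$ tends to zero with $\eta$, uniformly in $N$. ∎

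### 2.6. Asymptotic freeness of the permuted matrices

We now prove Theorem 1.5. Write $V_\sigma,c_\sigma,T_\sigma$ for the objects attached to $\Phi_\sigma$. Direct calculation gives
$$V_\sigma^*V_\tau=K(\sigma,\tau),\qquad V_\sigma^*YV_\sigma=\operatorname{tr}(Y)1,\qquad\operatorname{Tr}c_\sigma c_\sigma^*=1,\qquad\operatorname{Tr}(c_\sigma c_\sigma^*)^2=\operatorname{rect}(\sigma)/N^4.$$
Hence $\|c_\sigma\|^4\le\operatorname{rect}(\sigma)/N^4\le\|c_\sigma\|^2$. Since $c'_\sigma=c_{\intercal\circ\sigma}$, we conclude that
$$\sigma\text{ breaks rectangles}\iff\|c_\sigma\|+\|c'_\sigma\|\to0.\tag{10}$$
Also $T_{\sigma^\dagger}=T_\sigma^*$, and $T_\sigma=V_\sigma V_\sigma^*+O(1/N)$ for $\sigma\in\{\mathrm{id},\intercal\}$.

*Proof of (b).* Assume (2), and consider a block in Lemma 2.7. It is negligible if a middle position carries a permutation that breaks rectangles. Otherwise, up to $o(1)$, it is a scalar cumulant times a product of factors $V_\tau^*ZV_{\tau'}$.

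Since $\|ZV_{\tau'}\|=\|Z\|_2$, an argument $Z$ that is close to a scalar in $\|\cdot\|_2$ may be replaced by that scalar. The block then becomes a scalar times a product of overlaps.

If the block involves two indices $i\ne j$, one of these overlaps tends to zero in $\|\cdot\|_2$ by (2). The only possible exception is a pair of type $(U,U)$ or $(U^*,U^*)$ in the Haar case, and its cumulant vanishes. If the block involves a single index, we obtain the cumulant of the limit of $A$ for the identity or transpose, and the circular or semicircular cumulant otherwise. Induction from the innermost blocks outward gives the moments of the free family.

Conversely, put $X_i=A^{\sigma_i}$, and suppose that $\sigma_j$ breaks rectangles. Lemma 2.7 gives
$$\mathbb E\operatorname{tr}(X_i^*X_jX_j^*X_i)=1+\|K(\sigma_i,\sigma_j)\|_2^2+o(1).$$
Freeness forces this to tend to $1$. Using the adjoints gives the other half of (2). For the remaining pair, $K(\mathrm{id},\intercal)=N^{-1}1$. ∎

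*Proof of (c).* Let $F$ be the distribution function of $\mathrm{sc}$. In the Haar case, let $f=e^{2\pi iF}$. In the Hermitian case, let $f$ be the increasing quantile function of $\mu$ composed with $F$. In both cases $f$ is continuous, $\int f\,d\,\mathrm{sc}=0$ and $\int|f|^2d\,\mathrm{sc}=1$.

Couple $A$ and $G$ by giving them the same eigenvectors, with eigenvalues (or eigenangles) in increasing order. Then $\|A-f(G)\|\to0$ in probability. Let $\tilde f$ be a centered polynomial close to $f$ on $[-3,3]$. The difference $A-A_{\tilde f}$ is unitarily invariant, and it has small norm by (9). By Lemma 2.6, each $A^{\sigma_i}$ is close in probability to $\Phi_{\sigma_i}(A_{\tilde f})$.

Suppose that $\sigma$ breaks rectangles, and put $L_\sigma(\tilde f)=\sum_k\tilde f_k\Phi_\sigma(S^k)$. By Lemma 2.5(c), $L_\sigma$ extends to an isometric linear map from the centered functions in $L^2(\mathrm{sc})$ into $\mathfrak A$. If $\tau$ also breaks rectangles, then
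$$L_\sigma(f')^*L_\tau(f'')=\langle f',f''\rangle K(\sigma,\tau).$$

By Lemma 2.5(a) and (b), as $\tilde f\to f$, the element $\Phi_{\sigma_i}(A_{\tilde f})$ converges in $\mathfrak A$ to
$$L_{\sigma_i}(f)+L_{\sigma_i^\dagger}(\bar f)^*\qquad\text{or}\qquad f(S_i+S_i^*),\quad S_i=\Phi_{\sigma_i}(S).$$
The first form applies when $\sigma_i$ breaks rectangles, and the second to the identity and transpose. In the Hermitian case, the two isometries in the first form coincide.

Apart from this coincidence, all the isometries that appear have orthogonal ranges. For two isometries of the form $L$, this follows from the hypothesis on the overlaps, together with $\int f^2d\,\mathrm{sc}=0$ in the Haar case. For $S_i$, it follows from Lemma 2.5(c). Indeed, if $\tau\in\{\sigma_j,\sigma_j^\dagger\}$ with $j\ne i$, then both $V_{\sigma_i}^*V_\tau$ and $T_{\sigma_i}^*V_\tau=V_{\sigma_i}V_{\sigma_i}^*V_\tau+o(1)$ tend to zero in norm.

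By (F5) and Lemma 2.2, the norm of every $*$-polynomial in $(A^{\sigma_i})$ is at most its free value plus $o(1)$, in probability.

For the reverse inequality, it suffices that traces converge in probability. On the likely event where all $\|A^{\sigma_i}\|$ are bounded, the normalized trace of a word is an $O(N^{-1/2})$-Lipschitz function of the underlying Haar unitary. It therefore concentrates, by (F3) applied to a Lipschitz extension. By (b), its mean converges and its second moment is bounded. ∎

*Proof of (a).* Suppose that $\sigma$ breaks rectangles. The Haar case is contained in (c). In the Hermitian case, $\|T\|\to0$ gives $R(1)=1+o(1)$. Theorem 1.3(ii), applied to $\pm\Phi_\sigma$ with $Y=1$, gives $\|A^\sigma\|\le2+o(1)$. Together with (b) and the concentration of traces, this proves strong convergence to a semicircular element.

For the converse, let $\sigma$ be arbitrary and $X=A^\sigma$. Lemma 2.7 and (8) give
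$$\mathbb E\operatorname{tr}(X^*X)^2=2+\kappa_4\operatorname{tr}(V_\sigma^*T_\sigma T_\sigma^*V_\sigma)+o(1)=2+\kappa_4\frac{\operatorname{Rect}(\sigma)}{N^4}+o(1).$$
Here $\kappa_4=-1$ for a Haar unitary and $\kappa_4=\kappa_4(\mu)$ otherwise. A circular or semicircular limit requires the value $2$, so $\sigma$ breaks rectangles. ∎
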